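\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Ups}{\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nb}[2]{[\![#1,#2]\!]}

\begin{document}
\title{Affine holonomies on tori and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of \v Cap's theorem that the holonomies
coming from $|1|$--graded simple Lie algebras are realized by torsion
free, non locally symmetric connections on compact manifolds. The
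connections are written down explicitly on tori. For the semisimple
holonomies coming from complex Lie algebras, which Weyl connections on
flag manifolds cannot realize, we use nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The irreducible holonomies of torsion free affine connections were
classified in a long effort, begun by M.~Berger \cite{Berger} and
finished by S.~Merkulov and L.~Schwachh\"ofer \cite{MS}. Existence
proofs for the entries of the list are often local and rely on
Cartan--K\"ahler theory or on twistor methods, see the survey
\cite{Bryant}.

Many of the non--metric entries come from gradings
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ of simple Lie algebras. A.~\v Cap
\cite{Cap} treated these uniformly and globally, and the purpose of this
article is to give a simpler proof of his main result. As in
\cite{Cap}, the Lie algebra may be real or complex and is assumed to
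have rank bigger than one.

\begin{thm}\label{main}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a $|1|$--graded simple Lie
algebra and let $\fg_0^{ss}$ be the semisimple part of $\fg_0$. Then
each of $\fg_0$ and $\fg_0^{ss}$, acting on $\fg_{-1}$, is the holonomy
Lie algebra of a torsion free, non locally symmetric affine connection
on a compact manifold.
\end{thm}

The proof in \cite{Cap} takes place on a flag manifold $G/P$. It uses
the theory of Weyl structures and their Rho--tensors, a root
computation, and two special tensors of degree six, in order to make the
fourth covariant derivative of the curvature fill the holonomy algebra
at one point. We work on a torus and produce one basis vector of the
holonomy algebra in each of several disjoint balls. The balls are joined
by paths along which the connection form is zero, so only the curvature
itself is needed. The algebra reduces to the fact that tracefree
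matrices are spanned by tracefree matrices of rank one. The whole
argument consists of Lemma \ref{span} and Theorem \ref{torus}, and it
covers every case reached by the method of \cite{Cap}.

One case of Theorem \ref{main} is beyond that method, namely
$\fg_0^{ss}$ for complex $\fg$. Here a parallel real density, as
provided by an exact Weyl connection, removes only half of the center of
$\fg_0$. In fact no Weyl connection on $G/P$ has holonomy algebra
$\fg_0^{ss}$, contrary to the statement of \cite[Theorem 8]{Cap}. Such a
connection would be complex linear and would induce a flat connection on
the anticanonical bundle of $G/P$, which is ample. Theorem \ref{main} is
nevertheless true in this case, and we prove it in Section \ref{s4} with
a left invariant connection on a nilpotent group.

\subsection*{Sources}
Deforming a flat connection by a one--form, and taking that form to be
exact to reduce the holonomy, is the strategy of \cite{Cap}, where the
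use of Weyl connections is credited to D.~Alekseevsky and J.~Slov\'ak.
Formula \eqref{conn} below is the flat case of the change of Weyl
connection in \cite{Weyl}. Prescribing the curvature at several points
goes back to J.~Hano and H.~Ozeki \cite{HO} and K.~Nomizu \cite{Nomizu},
whose general existence theorems allow torsion. Section \ref{s4} uses
Harish-Chandra's strongly orthogonal roots, a splitting familiar from
Siegel domains \cite{KW}, and H.-C.~Wang's way of computing the holonomy
of an invariant connection \cite{Wang}. Nilmanifolds have been used to
realize other special holonomies, for example in \cite{FL}.

\section{$|1|$--gradings and holonomy}\label{s2}

Put $\K=\C$ if $\fg$ is complex and $\K=\R$ otherwise, and write
$V=\fg_{-1}$. We use the following basic structure theory, see
\cite{KNa} or \cite[Section 3.2]{book}. There is an element $E\in\fg_0$
which acts on $\fg_j$ as multiplication by $j$, and
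$\fg_0=\fg_0^{ss}\oplus\K E$. The action of $\fg_0$ on $V$ is faithful,
so we view $\fg_0$ as a subalgebra of $\mathfrak{gl}(V)$. We have
$\fg_0=[\fg_1,V]$, and the Killing form $B$ identifies $\fg_1$ with
$V^*$. The assumption on the rank gives $\dim_\K V>1$ and
$\fg_0^{ss}\ne0$.

Write $Z(X)=B(Z,X)$ for $Z\in\fg_1$ and $X\in V$, and let $\tr$ be the
trace on $V$. For $A\in\fg_0$, duality of $\fg_1$ and $V$ gives
$B(E,A)=-2\tr A$, while $B(E,[Z,X])=B([E,Z],X)=Z(X)$. Together with
the Jacobi identity and $[V,V]=0$, this shows that
\begin{equation}\label{basic}
\tr[Z,X]=-\tfrac12Z(X),\qquad [Z,X]Y=[Z,Y]X\qquad(X,Y\in V).
\end{equation}
For complex $\fg$ this is valid over either field. We take $B$, $\tr$
and $V^*$ over $\R$ in Section \ref{s3} and over $\C$ in Section
\ref{s4}. Since $E$ acts on $V$ as $-\mathrm{id}$, the algebra
$\fg_0^{ss}$ is the kernel of the $\K$--linear trace on $\fg_0$.

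\medskip

We need two standard facts on the holonomy Lie algebra $\hol$ at a point
$o$ of a connection with curvature $R$, see \cite[II.8, II.10,
III.9]{KN}.
\begin{itemize}
\item[(H1)] (Ambrose--Singer) $\hol$ is spanned by the maps
$\tau^{-1}R_p(X,Y)\tau$, where $\tau$ runs through the parallel
transports along paths from $o$ to arbitrary points $p$.
\item[(H2)] The values at $o$ of all iterated covariant derivatives of
$R$ lie in $\hol$.
\end{itemize}
Our manifolds will have a global frame in which the connection form has
values in $\fg_0$. All parallel transports then lie in the connected
group with Lie algebra $\fg_0$. By (H1), any ideal of $\fg_0$ containing
all values of $R$ therefore contains $\hol$.

\section{Realizing holonomies on tori}\label{s3}

In this section $\fg$ is regarded as a real Lie algebra. Put
$\fs=\{A\in\fg_0:\tr A=0\}$. This is a nonzero ideal of codimension one
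in $\fg_0$, and it equals $\fg_0^{ss}$ if $\K=\R$.

\begin{lem}\label{span}
The space $\fs$ is spanned by the brackets $[Z,Y]$ with $Z\in\fg_1$,
$Y\in V$ and $Z(Y)=0$.
\end{lem}
\begin{proof}
The bracket $V^*\otimes V\to\fg_0$ is onto, so by \eqref{basic} it maps
the tracefree tensors onto $\fs$. In terms of dual bases, the tracefree
tensors are spanned by $Z_i\otimes Y_j$ and
$(Z_i+Z_j)\otimes(Y_i-Y_j)$ for $i\ne j$.
\end{proof}

Let $T$ be the quotient of $V$ by a lattice. Vector fields on $T$ are
functions $T\to V$, and one--forms are functions $T\to\fg_1$. A
one--form $\Ups$ defines the connection
\begin{equation}\label{conn}
\nabla_XY=\partial_XY+[\Ups,X]Y,
\end{equation}
which is torsion free by \eqref{basic}. Its curvature is
\begin{equation}\label{curv}
R(X,Y)=[\partial_X\Ups,Y]-[\partial_Y\Ups,X]+[[\Ups,X],[\Ups,Y]],
\end{equation}
so $\tr R=-\frac12d\Ups$ by \eqref{basic}. Hence $\hol\subset\fg_0$, and
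$\hol\subset\fs$ if and only if $d\Ups=0$.

\begin{thm}\label{torus}
Each of $\fs$ and $\fg_0$ is the holonomy Lie algebra of a non locally
symmetric connection of the form \eqref{conn} on $T$.
\end{thm}
\begin{proof}
By Lemma \ref{span}, $\fs$ has a basis $[Z_a,Y_a]$, $a=1,\dots,m$, with
$Z_a(Y_a)=0$. Choose small disjoint closed balls $D_0,\dots,D_m\subset T$
with centers $p_a$, and a point $o$ outside of them. Let $\chi_a$ be a
smooth function supported in the interior of $D_a$ and equal to one near
$p_a$, and put
\[
\Ups=df,\qquad f(x)=\tfrac12\sum_{a=1}^m\chi_a(x)\,\bigl(Z_a(x-p_a)\bigr)^2 .
\]
Then $\Ups$ vanishes outside the open balls, and also on the radius of
$D_a$ in direction $Y_a$. Since $\dim T>1$, the complement of the open
balls is connected. Thus $o$ can be joined to $p_a$ by a path which
avoids $D_0$ and on which $\Ups=0$. Parallel transport along this path
is the identity of $V$.

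Near $p_a$ we have $\Ups=Z_a(x-p_a)Z_a$, so \eqref{curv} gives
\[
R_{p_a}(X,Y_a)=Z_a(X)\,[Z_a,Y_a].
\]
As $Z_a\neq 0$, (H1) shows that $[Z_a,Y_a]\in\hol$ for all $a$. Hence
$\fs\subset\hol$, and equality holds because $\Ups$ is closed.

Now add to $\Ups$ a non--closed one--form supported in $D_0$. The
argument for $\fs\subset\hol$ is unaffected, but $\hol$ is no longer
contained in $\fs$, so $\hol=\fg_0$. In both cases $R$ vanishes at $o$
and not at $p_1$, so it is not parallel.
\end{proof}

This proves Theorem \ref{main}, except for $\fg_0^{ss}$ with $\fg$
complex.

\section{Realizing holonomies on nilmanifolds}\label{s4}

Now let $\fg$ be complex. We look for a connection with constant
coefficients, given by a linear map $\La:V\to\fg_0$. Such a connection
is torsion free on a Lie group whose bracket is $\La(X)Y-\La(Y)X$. We
will arrange that this bracket is nilpotent and that $\La(V)$ generates
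$\fg_0$. These two properties force the holonomy algebra to contain
$\fg_0^{ss}$.

Choose a Cartan subalgebra containing $E$ and a Chevalley basis, with
root vectors $x_\al$ and coroots $h_\al=[x_\al,x_{-\al}]$. Its structure
constants, and hence the values of $B$ on it, are integers
\cite[25.2]{Hum}. Let $\Phi$ be the set of roots occurring in $\fg_1$.
For $\al,\ga\in\Phi$ the sum $\al+\ga$ is not a root. By the root string
formula, $\al(h_\ga)\ge0$, and if $\al(h_\ga)=0$ then $\al-\ga$ is not a
root either. Summing over a maximal set of mutually orthogonal roots
$\ga\in\Phi$, we therefore get an $\mathfrak{sl}_2$--triple
\[
Z=\sum x_\ga,\quad e=\sum x_{-\ga},\quad h=\sum h_\ga,\qquad
[Z,e]=h,\quad[h,Z]=2Z,\quad[h,e]=-2e.
\]
By maximality, $\al(h)>0$ for all $\al\in\Phi$. By the grading, $x_\al$
is killed by $\ad Z$ and by $(\ad e)^3$, so it is a highest weight
vector of weight $1$ or $2$. Thus $\fg_1=W_1\oplus W_2$ and
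$V=V_1\oplus V_2$, where $h$ acts as $j$ on $W_j$ and as $-j$ on $V_j$.
Moreover, $(\ad Z)(\ad e)$ is the identity on $W_1$, and
$(\ad Z)^2(\ad e)^2$ is multiplication by $4$ on $W_2$.

Define $S:V\to W_1$ and $N,\La:V\to\fg_0$ by
\[
S(X)=\sum_{\al\in\Phi,\ \al(h)=1}B(x_\al,X)\,x_\al,\qquad
N(X)=[e,S(X)],\qquad \La(X)=[Z,X]+N(X).
\]
The map $S$ is onto and vanishes on $V_2$, the form $B(S(X),Y)$ is
symmetric, and $[Z,N(X)]=S(X)$. Since $N(X)$ has $h$--weight $-1$, it
maps $V_1$ to $V_2$ and kills $V_2$. By \eqref{basic},
\[
\nb XY:=\La(X)Y-\La(Y)X=N(X)Y-N(Y)X .
\]
This has values in $V_2$ and vanishes if $X$ or $Y$ lies in $V_2$, so it
is a nilpotent Lie bracket on $V$.

\begin{lem}\label{gen}
$\La(V)$ generates the Lie algebra $\fg_0$, and
$\La(\nb XY)\in\fg_0^{ss}$ for all $X,Y\in V$.
\end{lem}
\begin{proof}
Let $\fl$ be the subalgebra generated by $\La(V)$. As $\La(V)$ is a
complex subspace, it makes no difference whether we work over $\R$ or
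$\C$. For $X\in V_2$ we have $\La(X)=[Z,X]$, and in particular
$h=\La(e)\in\fl$. For $X\in V_1$ the two summands of $\La(X)$ have
$h$--weights $1$ and $-1$, so both lie in $\fl$. Hence $\fl$ contains
$[Z,V]$ and $N(V)$.

The space $\{W\in\fg_1:[W,V]\subset\fl\}$ thus contains $Z$, and it is
$\fl$--invariant by the Jacobi identity. So it contains $[Z,N(V)]=W_1$
and $[Z,[Z,V]]\supset W_2$. This shows that
$\fl\supset[\fg_1,V]=\fg_0$.

Finally, $B(Z,N(X)Y)=B([Z,N(X)],Y)=B(S(X),Y)$ is symmetric in $X$ and
$Y$. Hence $Z(\nb XY)=0$, and $\La(\nb XY)=[Z,\nb XY]$ is tracefree by
\eqref{basic}.
\end{proof}

The product $X*Y=X+Y+\frac12\nb XY$ makes $V$ into a Lie group $H$ with
Lie algebra $(V,\nb{\ }{\ })$. The structure constants in the basis
$\{x_{-\al}\}$ are integers, so
$L=\bigoplus_{\al\in\Phi}2\mathbb Z[i]\,x_{-\al}$ is a discrete
subgroup. Multiplying first by an element of $L\cap V_1$ and then by one
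of $L\cap V_2$, we can move any point into a fixed bounded set. So
$M=L\backslash H$ is a compact manifold, and the left invariant vector
fields give it a global frame.

\begin{thm}\label{nil}
The connection on $M$ given on left invariant vector fields by
$\nabla_XY=\La(X)Y$ is torsion free, has holonomy Lie algebra
$\fg_0^{ss}$, and is not locally symmetric.
\end{thm}
\begin{proof}
The torsion vanishes by the definition of $\nb{\ }{\ }$. The curvature
is
\begin{equation}\label{curv2}
R(X,Y)=[\La(X),\La(Y)]-\La(\nb XY).
\end{equation}
It has values in $\fg_0^{ss}$ by Lemma \ref{gen}, so
$\hol\subset\fg_0^{ss}$.

Let $\fa$ be the real span of the values of $R$ and its iterated
covariant derivatives, so $\fa\subset\hol$ by (H2). Each of these
tensors $Q$ has constant coefficients, whence
\[
(\nabla_XQ)(Y_1,\dots,Y_k)=[\La(X),Q(Y_1,\dots,Y_k)]
-\sum_jQ(Y_1,\dots,\La(X)Y_j,\dots,Y_k).
\]
Thus $[\La(V),\fa]\subset\fa$, and $\fa$ is an ideal of $\fg_0$ by Lemma
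\ref{gen}. By \eqref{curv2}, $\La$ induces a Lie algebra homomorphism
from $(V,\nb{\ }{\ })$ to $\fg_0/\fa$. It is onto, since its image
generates. So $\fg_0/\fa$ is nilpotent, which implies
$\fg_0^{ss}\subset\fa$. Hence $\hol=\fg_0^{ss}$.

If $\nabla R=0$, then the tensor $R\in V\otimes(V^*)^{\otimes 3}$ is
annihilated by $\La(V)$, and hence by all of $\fg_0$. But $E$ acts on
this space as multiplication by $2$. So $R=0$, which contradicts
$\hol\ne0$.
\end{proof}

Theorems \ref{torus} and \ref{nil} together prove Theorem \ref{main}.

\subsection*{Remarks}
(1) For complex $\fg$, too, a single manifold carries both holonomies.
Take holomorphic coordinates on a small ball in $M$, and let $\Ups$ be
the $(1,0)$--form $z_1\,dz_2$ times a cutoff function, viewed as a
function $M\to\fg_1$. Add $[\Ups,X]$ to $\La(X)$. The connection stays
torsion free and is unchanged outside the ball. So it is not locally
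symmetric, and $\hol\supset\fa=\fg_0^{ss}$ by (H2). The complex trace of
the curvature is now $-\frac12d\Ups$, which takes all complex values, so
$\hol=\fg_0$.

(2) Theorem \ref{torus} also yields the connections on $G/P$ of
\cite{Cap}, where $P$ is the parabolic subgroup with Lie algebra
$\fg_0\oplus\fg_1$. The flat connections of the charts
$X\mapsto g\exp(X)P$ are torsion free and preserve the natural
$G_0$--structure of $G/P$. A partition of unity gives a global
connection $\nabla$ with these two properties which equals $\partial$ on
a ball $U$ in one chart. Choose a positive density $\mu$ which is
constant on $U$, and write $\nabla\mu=\theta\otimes\mu$. By
\eqref{basic}, adding $[-2\theta,X]$ to $\nabla_X$ makes $\mu$ parallel,
and it changes nothing on $U$. Placing $o$ and the balls $D_a$ inside
$U$, the proof of Theorem \ref{torus} now gives Weyl connections on
$G/P$ with holonomy algebras $\fs$ and $\fg_0$.

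\begin{thebibliography}{99}

\bibitem{Berger} M.~Berger, \emph{Sur les groupes d'holonomie homog\`ene
des vari\'et\'es \`a connexion affine et des vari\'et\'es
riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955), 279--330.

\bibitem{Bryant} R.~Bryant, \emph{Recent advances in the theory of
holonomy}, S\'eminaire Bourbaki, exp.~861, Ast\'erisque \textbf{266}
(2000), 351--374.

\bibitem{Cap} A.~\v Cap, \emph{AHS--structures and affine holonomies},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1073--1080. Numbering as in
arXiv:0804.1838.

\bibitem{Weyl} A.~\v Cap and J.~Slov\'ak, \emph{Weyl structures for
parabolic geometries}, Math. Scand. \textbf{93} (2003), 53--90.

\bibitem{book} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic Geometries I},
Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{FL} A.~Fino and I.~Luj\'an, \emph{Torsion-free
$G^*_{2(2)}$-structures with full holonomy on nilmanifolds},
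arXiv:1307.2710.

\bibitem{HO} J.~Hano and H.~Ozeki, \emph{On the holonomy groups of
linear connections}, Nagoya Math. J. \textbf{10} (1956), 97--100.

\bibitem{Hum} J.~Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Springer, 1972.

\bibitem{KNa} S.~Kobayashi and T.~Nagano, \emph{On filtered Lie algebras
and geometric structures I}, J. Math. Mech. \textbf{13} (1964),
875--907.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of
Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{KW} A.~Kor\'anyi and J.~Wolf, \emph{Realization of Hermitian
symmetric spaces as generalized half-planes}, Ann. of Math. \textbf{81}
(1965), 265--288.

\bibitem{MS} S.~Merkulov and L.~Schwachh\"ofer, \emph{Classification of
irreducible holonomies of torsion-free affine connections}, Ann. of
Math. \textbf{150} (1999), 77--149.

\bibitem{Nomizu} K.~Nomizu, \emph{Un th\'eor\`eme sur les groupes
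d'holonomie}, Nagoya Math. J. \textbf{10} (1956), 101--103.

\bibitem{Wang} H.-C.~Wang, \emph{On invariant connections over a
principal fibre bundle}, Nagoya Math. J. \textbf{13} (1958), 1--19.

\end{thebibliography}

\end{document}
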